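\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iX}{\mathcal{X}}
\newcommand{\test}{\varphi}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assume}{Assumption}

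\title{The canonical diffusion with jumps of a fragmented population:\\ A proof without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert, Leman, Morlon and Tchouanti study a heritable trait in a large set of finite patches connected by migration. Their main theorem says that, when mutations are small and migration is slow, the trait of a patch and the global trait distribution converge jointly to a diffusion with mean-field jumps. We give an elementary and complete proof of this theorem.

The global distribution is the limit of a Picard iteration whose speed does not depend on what happens inside a patch. The small mutation limit can therefore be taken one iterate at a time, which reduces the problem to an isolated patch. There, we extract an approximate Brownian motion from the mutations and compare the trait with an Euler scheme. No tightness criterion, martingale problem or uniqueness theorem for the limiting Fokker--Planck equation is needed. The same reduction, combined with a classical genealogical coupling, also gives the other theorem of these authors, on propagation of chaos.
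\end{abstract}

\section{Introduction}

In a species that lives in many small local populations, the trait observed at a given place changes in two ways. A mutant may take over, which moves the trait a little, or a migrant may take over, which can move it a long way. Adaptive dynamics seeks to turn such events into an equation for long-term evolution.

For a single large population, the answer is the canonical equation of Dieckmann \& Law~\cite{DL96}. For a finite population, Champagnat \& Lambert~\cite{CL07} showed that genetic drift turns this equation into a diffusion. Lambert, Leman, Morlon \& Tchouanti~\cite{LLMT25} then treated many finite populations connected by migration. They first let the number of patches grow (their Theorem~4.1), and then let mutation steps vanish. The outcome, their Theorem~5.1, is a canonical diffusion with jumps toward traits sampled from the whole metapopulation.

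To our knowledge, the only proof of this last theorem is the one outlined in~\cite{LLMT25}. It requires tightness of a pair of processes, one of them measure-valued, and a passage to the limit in a nonlinear martingale problem. The limiting weak equation must then be put in mild form to obtain uniqueness. This is delicate, because a possibly degenerate diffusion with Lipschitz coefficients need not preserve $\iC^2$ test functions. Finally, the trait process is recovered through a representation theorem of Lepeltier \& Marchal~\cite{LM76}. Our proof has none of these steps.\\

The first part of the argument deals with migration. Migrants arrive at a bounded rate, so the global distribution is the fixed point of a contraction in total variation. This construction is well known: see Graham~\cite{Gra92}, Graham \& M\'el\'eard~\cite{GM97} and, for the formulation closest to ours, Monmarch\'e~\cite[Proposition~1]{Mon18}. What we exploit is that the contraction estimate does not involve the motion between migrations, however fast that motion is. Convergence of an isolated patch thus passes to the metapopulation. For fixed dynamics with bounded rates, a related weak continuity in the initial law appears in Mach, Sturm \& Swart~\cite{MSS18}.

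The second part deals with an isolated patch. Its convergence is a classical diffusion approximation (compare~\cite[Section~7.4]{EK86} and~\cite{CL07}), usually obtained by tightness. We prove it directly, by combining three known ideas: recovering the driving noise with the help of an auxiliary Brownian motion~\cite{SV79}; the exponential martingale proof of L\'evy's characterization~\cite{KW67}, which here yields a special case of the martingale central limit theorem~\cite{Reb80}; and deducing convergence of solutions from convergence of noises~\cite{KP91}.\\

Section~\ref{sec:model} recalls the model and Section~\ref{sec:migr} states the reduction to an isolated patch. Section~\ref{sec:chaos} applies it to a large number of patches. The main theorem is stated in Section~\ref{sec:small}. Our two theorems carry the same numbers as in~\cite{LLMT25}. All proofs are gathered in Section~\ref{sec:proofs}; that of the main theorem consists of Sections~\ref{sec:pf-migr} and~\ref{sec:pf-small} only.

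\section{Modeling assumptions}\label{sec:model}

A patch contains $N\ge1$ individuals. It is described by its location $r$ and its dominant trait $x$, with $(r,x)\in\iX=[0,1]\times\R^d$. The set $\iM_1(\iX)$ of probability measures carries the weak topology, and a horizon $T>0$ is fixed.

The resampling rate $c(r,x,y)>0$, the mutation rate $\theta(r,x)\ge0$ and the migration rate $\lambda((r,x),(r',y))\ge0$ are bounded and measurable. Mutant traits are drawn from a Markov kernel $Q(r,x,dy)$. The relative fitness and the fixation probability of trait $y$ among residents of trait $x$ are
\begin{equation}\label{eq:alpha}
\Fit(r,y,x)=\log\frac{c(r,x,y)}{c(r,y,x)},\qquad
\alpha(r,y,x)=\Big(\sum_{j=0}^{N-1}e^{-j\,\Fit(r,y,x)}\Big)^{-1}.
\end{equation}
The fixation of mutants, and of migrants drawn from $\zeta\in\iM_1(\iX)$, are described by the operators
\begin{align*}
\iL\test(r,x)&=N\theta(r,x)\int_{\R^d}[\test(r,y)-\test(r,x)]\,\alpha(r,y,x)\,Q(r,x,dy),\\
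\iG_\zeta\test(r,x)&=N^2\int_{\iX}[\test(r,y)-\test(r,x)]\,\lambda((r,x),(r',y))\,\alpha(r,y,x)\,\zeta(dr',dy).
\end{align*}
In the infinite metapopulation of~\cite{LLMT25}, the global distribution $\nu_t\in\iM_1(\iX)$ solves
\begin{equation}\label{eq:nu}
\frac{d}{dt}\langle\nu_t,\test\rangle=\langle\nu_t,\iL\test+\iG_{\nu_t}\test\rangle,\qquad\test\in\iC_b(\iX).
\end{equation}
Such equations are understood in time-integrated form. Given the initial data, the trait at a fixed location is the pure-jump process with generator $\iL+\iG_{\nu_t}$ at time $t$.

We fix $\Lambda>N^2\sup\lambda$ and set
\[
p((r,x),(r',y))=\Lambda^{-1}N^2\lambda((r,x),(r',y))\,\alpha(r,y,x)\in[0,1].
\]
Migrants are thus proposed at the constant rate $\Lambda$ and accepted with probability $p$.

\section{From an isolated patch to the metapopulation}\label{sec:migr}

We first add migration to an arbitrary within-patch dynamics.

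\begin{defn}
A \emph{local motion} is a measurable family $\bP=(\bP_{r,x})_{(r,x)\in\iX}$ such that, for each $r$, the $\bP_{r,x}$ are the laws of a c\`adl\`ag Markov process in $\R^d$ started at $x$, almost surely continuous at each fixed time. We write $\bP^k\to\bP$ if $(r_k,x_k)\to(r,x)$ implies $\bP^k_{r_k,x_k}\to\bP_{r,x}$ weakly on the Skorohod space $\D([0,t],\R^d)$, for every $t>0$.
\end{defn}

A \emph{flow} is a measurable map $\zeta:[0,T]\to\iM_1(\iX)$. The \emph{patch process} $(R,X)$ with data $(\bP,\mu,\zeta)$ is built as follows.
\begin{itemize}
\item Draw $(R,X_0)$ from $\mu\in\iM_1(\iX)$, and an independent Poisson process of \emph{proposal times} with rate $\Lambda$.
\item Between proposal times, $X$ follows the local motion at location $R$.
\item At a proposal time $t$, draw $(r',y)$ from $\zeta_t$. With probability $p((R,X_{t-}),(r',y))$, set $X_t=y$. Otherwise set $X_t=X_{t-}$.
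\end{itemize}
Let $\Psi(\zeta)_t$ be the law of $(R,X_t)$. We call $\zeta$ \emph{self-consistent} for $(\bP,\mu)$ if $\Psi(\zeta)=\zeta$. The next two statements are proved in Section~\ref{sec:pf-migr}.

\begin{prop}\label{prop:migr}
{\rm(i)} Every pair $(\bP,\mu)$ has a unique self-consistent flow $\xi$.

\noindent Suppose moreover that $p$ is continuous, $\bP^k\to\bP$ and $\mu^k\to\mu$.

{\rm(ii)} If $\zeta^k_t\to\zeta_t$ for every $t$, the patch processes with data $(\bP^k,\mu^k,\zeta^k)$ converge in law in $[0,1]\times\D([0,T],\R^d)$ to the one with data $(\bP,\mu,\zeta)$.

{\rm(iii)} The self-consistent flows $\xi^k$ of $(\bP^k,\mu^k)$ converge to $\xi$ uniformly on $[0,T]$, and $\xi$ is continuous.
\end{prop}

Part (i) is the known fixed point result mentioned in the introduction. The model of Section~\ref{sec:model} is a particular case of this construction.

\begin{lemma}\label{lem:jump}
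Let $\bP$ be the pure-jump local motion with generator $\iL$. Then the patch process has generator $\iL+\iG_{\zeta_t}$, and the self-consistent flow of $(\bP,\mu)$ is the unique solution of~\eqref{eq:nu} started at $\mu$.
\end{lemma}

\section{Large number of patches}\label{sec:chaos}

Equation~\eqref{eq:nu} comes from a system of $K$ patches with traits $X^{1,K},\dots,X^{K,K}$. Patch $\ell$ sits at $\ell/K$ and mutates according to $\iL$. For each $\ell'$, it also copies the trait of patch $\ell'$ at rate
\[
\frac{\Lambda}{K}\,p\big((\ell/K,X^{\ell,K}_t),(\ell'/K,X^{\ell',K}_t)\big).
\]
Set $\nu^K_t=K^{-1}\sum_\ell\delta_{(\ell/K,X^{\ell,K}_t)}$ and choose distinct labels $\ell^K_1,\dots,\ell^K_J$.

\begin{assume}\label{ass:chaos}
The function $p$ is continuous, and the kernel $\theta(r,x)\alpha(r,y,x)Q(r,x,dy)$ is weakly continuous in $(r,x)$. The measures $\nu^K_0$ converge in law to $\nu_0$, and $(\ell^K_j/K,X_0^{\ell^K_j,K})$ converges to a point $(r^j,x^j)$ for each $j$.
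\end{assume}

This is Assumption~2 of~\cite{LLMT25}, where we read the continuity of the mutation term as including its factor $\alpha$. That reading is needed even when $\lambda=0$.

\begin{theorem}[{\cite[Theorem~4.1]{LLMT25}}]\label{theo:chaos}
Under Assumption~\ref{ass:chaos}, $(X^{\ell^K_1,K},\dots,X^{\ell^K_J,K},\nu^K)$ converges in law in $\D([0,T],(\R^d)^J\times\iM_1(\iX))$ to $(X^1,\dots,X^J,\nu)$. Here $\nu$ is the unique solution of~\eqref{eq:nu} started at $\nu_0$. Given $\nu_0$, the $X^j$ are independent, start at $x^j$, and have generator $\iL+\iG_{\nu_t}$ at location $r^j$.
\end{theorem}

The proof, in Section~\ref{sec:pf-chaos}, combines Proposition~\ref{prop:migr} with the tree coupling of Graham \& M\'el\'eard~\cite{GM97}. It is not used for the main theorem.

\section{Small mutations and the canonical diffusion with jumps}\label{sec:small}

A mutant of trait $x$ now has trait $x+\eps h$, where $h$ is drawn from a centered kernel $m(r,x,dh)$, and $\lambda$ is replaced by $\eps^2\lambda$. Let $\nu^\eps$ be the corresponding solution of~\eqref{eq:nu}, and $X^\eps$ the trait at a fixed location $z\in[0,1]$. When time is accelerated by $\eps^{-2}$, the migration operator is again $\iG$, and $\iL$ becomes
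\[
\iL^\eps\test(r,x)=\frac{N\theta(r,x)}{\eps^2}\int_{\R^d}[\test(r,x+\eps h)-\test(r,x)]\,\alpha(r,x+\eps h,x)\,m(r,x,dh).
\]
Let $\Sigma(r,x)=\int hh^T\,m(r,x,dh)$, with non-negative square root $\sigma(r,x)$. Writing $\nabla_2$ for the gradient in the second argument, set
\[
a=\theta\Sigma,\qquad s=\sqrt\theta\,\sigma=a^{1/2},\qquad b(r,x)=\frac{N-1}{2}\,a(r,x)\nabla_2\Fit(r,x,x).
\]
The following are Assumptions~5 and~6 of~\cite{LLMT25}.

\begin{assume}\label{ass:moment}
For some $\beta>0$, $\ \sup_{(r,x)\in\iX}\int|h|^{2+\beta}m(r,x,dh)<\infty$.
\end{assume}

\begin{assume}\label{ass:reg}
The rates $\lambda$ and $\theta$ are continuous. The rate $c$ and its first derivatives in the two traits are bounded and continuous. The functions $b$ and $s$ are Lipschitz in $x$, uniformly in $r$.
\end{assume}

These say nothing on how $\Sigma$ depends on $r$, so we make explicit a feature of the setting of~\cite{LLMT25}.

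\begin{assume}\label{ass:space}
At least one of the following holds: {\rm(a)} $a$ is continuous on $\iX$; {\rm(b)} all the $\nu^\eps_0$ have the same deterministic marginal on $[0,1]$.
\end{assume}

Both alternatives hold in that setting. The mutation kernel is assumed continuous when~\eqref{eq:nu} is derived, which with Assumptions~\ref{ass:moment} and~\ref{ass:reg} gives (a). Every limit of the measures $\nu^K_0$ has Lebesgue marginal, which gives (b).

\begin{theorem}[{\cite[Theorem~5.1]{LLMT25}}]\label{theo:main}
Let Assumptions~\ref{ass:moment}--\ref{ass:space} hold, and let $(X^\eps_0,\nu^\eps_0)$ converge in law to $(X_0,\xi_0)$ as $\eps\to0$. Then $(X^\eps_{\cdot/\eps^2},\nu^\eps_{\cdot/\eps^2})$ converges in law in $\D([0,T],\R^d\times\iM_1(\iX))$ to a process $(X,\xi)$ started at $(X_0,\xi_0)$. The trait $X$ solves
\begin{equation}\label{eq:sde}
dX_t=b(z,X_t)\,dt+s(z,X_t)\,dB_t,
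\end{equation}
where $B$ is a $d$-dimensional Brownian motion, with additional jumps from $x$ to $dy$ at rate
\begin{equation}\label{eq:kernel}
N^2\int_0^1\lambda((z,x),(r,y))\,\alpha(z,y,x)\,\xi_{t-}(dr,dy).
\end{equation}
The flow $\xi$ is continuous and satisfies
\begin{equation}\label{eq:xi}
\frac{d}{dt}\langle\xi_t,\test\rangle=\langle\xi_t,\iA\test+\iG_{\xi_t}\test\rangle,\qquad
\iA\test=b\cdot\nabla_x\test+\frac12\sum_{i,j}a_{ij}\,\partial^2_{x_ix_j}\test,
\end{equation}
for every $\test\in\iC^2_b(\iX)$ for which the drift term is defined, that is, $\int_0^T\langle\xi_t,|b\cdot\nabla_x\test|\rangle\,dt<\infty$.
\end{theorem}

Let $\bP^\eps$ be the pure-jump local motion with generator $\iL^\eps$. Let $\bP^0_{r,x}$ be the law of the diffusion~\eqref{eq:sde} with $z=r$, started at $x$ and without jumps. The proof characterizes $\xi$ as the unique self-consistent flow of $(\bP^0,\xi_0)$, and~\eqref{eq:xi} is then a consequence of It\^o's formula. In view of Proposition~\ref{prop:migr}, what has to be shown is the following.

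\begin{prop}\label{prop:isolated}
Under Assumptions~\ref{ass:moment}, \ref{ass:reg} and~\ref{ass:space}{\rm(a)}, $\bP^\eps\to\bP^0$ as $\eps\to0$.
\end{prop}

Both statements are proved in Section~\ref{sec:pf-small}.

\begin{remark}
Two points left implicit in~\cite{LLMT25} appear in our statement, and neither can be omitted. Take $d=1$, $\theta=1$ and $\lambda=0$.
\begin{itemize}
\item Without Assumption~\ref{ass:space} the conclusion can fail. Let $c=1$, and let $m(r,x,\cdot)$ be $\delta_0$ for $r=0$ and uniform on $\{-1,1\}$ for $r>0$. From $\nu^\eps_0=\delta_{(\eps,0)}$, the limit is $\delta_0\otimes\mathcal N(0,t)$, which does not solve~\eqref{eq:xi}.
\item The condition on $\test$ is void if $b$ is bounded, but otherwise~\eqref{eq:xi} may have no meaning. With $\Sigma=1$, $N=2$ and $c(r,x,y)=e^{-y^2}$, we have $b(r,x)=-x$. For $\test=\sin x$, the drift term is not integrable under a Cauchy law.
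\end{itemize}
\end{remark}

\begin{remark}
Suppose that no parameter depends on locations and that $\xi_0=dr\otimes\mathrm{Law}(X_0)$. In the patch process with data $(\bP^0,\xi_0,\xi)$, the trait is then independent of $R$ and distributed as $X$. Hence $\xi_t=dr\otimes\mathrm{Law}(X_t)$, which gives the McKean--Vlasov equation of~\cite[Corollary~5.3]{LLMT25}.
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $\Rightarrow$ for convergence in law and $\|\cdot\|$ for the total variation norm. Besides basic stochastic calculus, we use the following facts on random elements of separable metric spaces.
\begin{itemize}
\item[(F1)] Let $V_k\Rightarrow V$, with $V\in A$ almost surely. If measurable maps satisfy $f_k(v_k)\to f(v)$ whenever $v_k\to v\in A$, then $f_k(V_k)\Rightarrow f(V)$ \cite[Theorem~4.27]{Kal02}.
\item[(F2)] Let $V_k\Rightarrow V$, and draw $V'_k$ and $V'$ from Markov kernels $\kappa_k(V_k,\cdot)$ and $\kappa(V,\cdot)$. If $\kappa_k(v_k,\cdot)\to\kappa(v,\cdot)$ whenever $v_k\to v$, then $(V_k,V'_k)\Rightarrow(V,V')$. This is (F1) applied to $f_k(v)=\int f(v,v')\kappa_k(v,dv')$, with $f$ bounded and continuous.
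\item[(F3)] Let $V^n_k\Rightarrow V^n$ for each $n$, and $V^n\Rightarrow V$. If $\lim_n\limsup_k\eP(\mathrm{dist}(V^n_k,V_k)>\eta)=0$ for all $\eta>0$, then $V_k\Rightarrow V$ \cite[Theorem~4.28]{Kal02}.
\end{itemize}

\subsection{Proofs of Section~\ref{sec:migr}}\label{sec:pf-migr}

\begin{proof}[Proof of Proposition~\ref{prop:migr}]
(i) Given the proposal times $\tau_1<\dots<\tau_j$ in $[0,t]$, the law of $(R,X_t)$ is the image of $\zeta_{\tau_1}\otimes\dots\otimes\zeta_{\tau_j}$ by a Markov kernel that does not involve $\zeta$. Hence, for two flows,
\[
\|\Psi(\zeta)_t-\Psi(\zeta')_t\|\le\E\sum_{\tau_i\le t}\|\zeta_{\tau_i}-\zeta'_{\tau_i}\|=\Lambda\int_0^t\|\zeta_u-\zeta'_u\|\,du.
\]
The iterates $\xi^{(0)}\equiv\mu$, $\xi^{(n+1)}=\Psi(\xi^{(n)})$ therefore converge to a fixed point $\xi$, unique by Gronwall's lemma, and
\begin{equation}\label{eq:picard}
\sup_{t\le T}\|\xi_t-\xi^{(n)}_t\|\le2\sum_{j\ge n}\frac{(\Lambda T)^j}{j!}\qquad\text{whatever $\bP$ and $\mu$.}
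\end{equation}

(ii) The law of the proposal times does not depend on $k$, so by dominated convergence we may fix them. The process is then obtained from $(R,X_0)$ by finitely many successive draws of three kinds: a piece of local motion of fixed duration, a migrant, and the trait after the proposal. Each draw satisfies the hypothesis of (F2). For the first two kinds, this is because $\bP^k\to\bP$ and $\zeta^k_{\tau_i}\to\zeta_{\tau_i}$. For the third, it is because $p$ is continuous and the endpoint is a continuous function on $\D([0,t],\R^d)$. So $R$ and the pieces converge jointly in law. Gluing pieces at fixed times is continuous for the Skorohod topology, since time changes can be glued as well. This proves (ii).

(iii) A patch process is almost surely continuous at any fixed time $t$. In the situation of (ii), fact (F1) thus gives $(R^k,X^k_{t_k})\Rightarrow(R,X_t)$ whenever $t_k\to t$. By induction on $n$, the iterates for $(\bP^k,\mu^k)$ satisfy $\xi^{k,(n)}_{t_k}\to\xi^{(n)}_t$ whenever $t_k\to t$. As~\eqref{eq:picard} is uniform in $k$, it follows that $\xi^k_{t_k}\to\xi_t$ whenever $t_k\to t$. On $[0,T]$, this property is equivalent to uniform convergence to a continuous limit.
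\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Accepted proposals occur at the rates of $\iG_{\zeta_t}$, which gives the generator. By Dynkin's formula, the self-consistent flow solves~\eqref{eq:nu}. All rates being bounded, two solutions with the same initial value satisfy $\|\nu_t-\nu'_t\|\le C\int_0^t\|\nu_u-\nu'_u\|\,du$, so they coincide.
\end{proof}

\subsection{Proofs of Section~\ref{sec:chaos}}\label{sec:pf-chaos}

\begin{proof}[Proof of Theorem~\ref{theo:chaos}]
Let $\bP$ be the local motion with generator $\iL$. We first condition on the initial traits; no constant will depend on them. Let $\xi^K$ be the self-consistent flow of $(\bP,\nu^K_0)$. Let $\bar X^{\ell,K}$, $\ell\le K$, be the traits of independent patch processes with data $(\bP,\delta_{(\ell/K,X^{\ell,K}_0)},\xi^K)$. We claim that for distinct labels $\ell_1,\dots,\ell_J$,
\begin{equation}\label{eq:tree}
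\big\|\mathrm{Law}\big((X^{\ell_j,K})_{j\le J}\big)-\mathrm{Law}\big((\bar X^{\ell_j,K})_{j\le J}\big)\big\|\le C_J/K.
\end{equation}

Following~\cite{GM97}, run $J$ lines with these labels backward from time $T$ to time $0$. At rate $\Lambda$, each line gives birth to a new line with an independent uniform label, which also runs down to time $0$. The total number $H$ of lines is the size of a Yule process at time $T$, so $\E H^2<\infty$. Now run traits forward. Each line starts from the initial trait of its label, follows $\bP$ independently, and receives a proposal from each daughter line where they meet.

In the $K$-patch system, each patch receives proposals at rate $\Lambda$ from uniformly chosen patches. Exploring these backward from $\ell_1,\dots,\ell_J$ produces the same forest unless a label is repeated, an event of probability at most $\E H^2/K$. In the forest, let $\zeta_t$ be the law of the proposal made by a line born at time $t$. Disjoint subtrees are independent, so this line is a patch process with data $(\bP,\nu^K_0,\zeta)$ up to time $t$. Thus $\zeta$ is self-consistent and equals $\xi^K$. The $J$ initial lines are then distributed as the $\bar X^{\ell_j,K}$, which proves~\eqref{eq:tree}.

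The average over $\ell$ of the laws of $(\ell/K,\bar X^{\ell,K}_t)$ is $\xi^K_t$. Expanding the square and using~\eqref{eq:tree} with $J=2$, we get $\E\langle\nu^K_t-\xi^K_t,\test\rangle^2\le C/K$ for $|\test|\le1$. This extends from a fine time grid to all of $[0,T]$. Indeed, $\|\xi^K_t-\xi^K_u\|\le C|t-u|$ by~\eqref{eq:nu}, while the jumps of $\nu^K$ have norm at most $2/K$ and occur among the times of a Poisson process of rate $CK$. Taking a countable convergence-determining family of functions $\test$, we find that the uniform distance between $\nu^K$ and $\xi^K$ tends to $0$ in probability.

It remains to find the limit of $((\bar X^{\ell^K_j,K})_j,\xi^K)$. The motion $\bP$ is a Markov chain with a weakly continuous kernel, run at Poisson times of constant rate. Fixing these times and using (F2) shows that the constant sequence satisfies $\bP\to\bP$. Proposition~\ref{prop:migr} and Lemma~\ref{lem:jump}, with (F2) to remove the conditioning, give the announced limit in the product of the Skorohod spaces. Almost surely no two coordinates of the limit jump at the same time, so the convergence holds in the Skorohod space of the product.
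\end{proof}

\subsection{Proofs of Section~\ref{sec:small}}\label{sec:pf-small}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
We may assume $\beta\le1$ and $\eps\le1$. Since $T$ is arbitrary, it suffices to work on $[0,T]$. Constants do not depend on $\eps$ or on the grid size $n$ used below. They depend on the radius $\rho$ only when written $C_\rho$.

\medskip\noindent\emph{Step 1. Mean and covariance of the jumps.}
Let $q_\eps(r,x,dw)$ be the rate of jumps of size $w=\eps h$ under $\iL^\eps$, and set $b_\eps=\int w\,q_\eps(\cdot,dw)$ and $a_\eps=\int ww^Tq_\eps(\cdot,dw)$. As $\alpha\le1$,
\begin{equation}\label{eq:global}
|a_\eps|\le C,\qquad\int|w|^{2+\beta}q_\eps(\cdot,dw)\le C\eps^\beta.
\end{equation}
By~\eqref{eq:alpha}, $N\alpha$ is a smooth function of $\Fit$, with value $1$ and slope $(N-1)/2$ at $0$. So for $r\in[0,1]$, $|x|\le\rho$ and $w\in\R^d$,
\[
\Big|N\alpha(r,x+w,x)-1-\frac{N-1}{2}\nabla_2\Fit(r,x,x)\cdot w\Big|\le|w|\,\omega_\rho(|w|),
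\]
where $\omega_\rho$ is bounded, non-decreasing, and $\omega_\rho(0+)=0$. For $|w|\le1$ this follows from the uniform continuity of $\nabla_2\alpha$ on compact sets, and for $|w|>1$ from $\alpha\le1$. We also have $|N\alpha(r,x+w,x)-1|\le C_\rho\min(1,|w|)\le C_\rho|w|^\beta$. Since $m$ is centered, for $|x|\le\rho$ we obtain
\begin{equation}\label{eq:local}
|a_\eps-a|\le C_\rho\eps^\beta,\qquad
|b_\eps-b|\le C\int|h|^2\omega_\rho(\eps|h|)\,m(r,x,dh)\le C\omega_\rho(\sqrt\eps)+C_\rho\eps^{\beta/2},
\end{equation}
where the last integral was split at $|h|=\eps^{-1/2}$.

\medskip\noindent\emph{Step 2. Extracting the noise.}
Let $(r_\eps,x_\eps)\to(r,x)$ and let $Z$ have law $\bP^\eps_{r_\eps,x_\eps}$. From now on $q_\eps,a_\eps,b_\eps$ are taken at location $r_\eps$, and $b,s$ at location $r$. Set
\[
\delta=\eps^{\beta/4},\qquad s_\eps=(a_\eps+\delta^2I)^{1/2}.
\]
By~\eqref{eq:local} and the continuity of $a$, of $\nabla_2\Fit$ and of the matrix square root, $b_\eps\to b$ and $s_\eps\to s$ locally uniformly on $\R^d$.

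The process $M_t=Z_t-x_\eps-\int_0^tb_\eps(Z_u)\,du$ is a square-integrable martingale with bracket $\int_0^ta_\eps(Z_u)\,du$. Take an independent Brownian motion $B'$ and define
\[
W_t=\int_0^ts_\eps(Z_{u-})^{-1}\,d(M_u+\delta B'_u).
\]
Then $W$ is a martingale with $\langle W\rangle_t=tI$, and
\begin{equation}\label{eq:Z}
Z_t=x_\eps+\int_0^tb_\eps(Z_u)\,du+\int_0^ts_\eps(Z_{u-})\,dW_u-\delta B'_t.
\end{equation}

\noindent\emph{Step 3. The noise converges to a Brownian motion $B$.}
For a step function $g:[0,T]\to\R^d$, consider the bounded process $F_t=\exp(\ii\int_0^tg_u\cdot dW_u+\frac12\int_0^t|g_u|^2du)$. With $\gamma_u=s_\eps(Z_u)^{-1}g_u$, we have $|g_u|^2=\delta^2|\gamma_u|^2+\int(\gamma_u\cdot w)^2q_\eps(Z_u,dw)$. It\^o's formula thus gives
\[
\E F_T-1=\E\int_0^TF_u\int\Big(e^{\ii\gamma_u\cdot w}-1-\ii\gamma_u\cdot w+\tfrac12(\gamma_u\cdot w)^2\Big)q_\eps(Z_u,dw)\,du.
\]
The term in parentheses has modulus at most $|\gamma_u\cdot w|^{2+\beta}$, and $|\gamma_u|\le|g_u|/\delta$. By~\eqref{eq:global}, $\E F_T-1=O(\delta^{-3}\eps^\beta)=O(\delta)$. By L\'evy's continuity theorem, the finite-dimensional laws of $W$ converge to those of $B$.

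Let $t_j=jT/n$, and let $\underline t$ be the largest $t_j\le t$. Apply Doob's inequality to the submartingale $(|W_t-W_{t_j}|-\eta)_+$ on each interval $[t_j,t_{j+1}]$. The increments of $W$ converge in law and are bounded in $L^2$, so
\[
\limsup_{\eps\to0}\eP\Big(\sup_{t\le T}|W_t-W_{\underline t}|>2\eta\Big)\le\frac n\eta\,\E\big(|B_{T/n}|-\eta\big)_+\le\frac{C}{n\eta^4}.
\]
By (F3), $W\Rightarrow B$ in $\D([0,T],\R^d)$.

\medskip\noindent\emph{Step 4. Comparison with the Euler scheme.}
Define $Y=\Phi_n(W)$ by $Y_0=x$ and
\[
Y_t=Y_{t_j}+b(Y_{t_j})(t-t_j)+s(Y_{t_j})(W_t-W_{t_j}),\qquad t_j\le t\le t_{j+1}.
\]
The map $\Phi_n$ is continuous for the uniform norm and $B$ has continuous paths, so $\Phi_n(W)\Rightarrow\Phi_n(B)$.

Let $\tau=\inf\{t:|Z_t|>\rho\}$. For $\eps$ small enough, depending on $\rho$, we have $|b_\eps(y)|\le|b(y)|+1\le C(1+|y|)$ for $|y|\le\rho$. Gronwall's lemma gives $\sup_{t\le T\wedge\tau}|Z_t|\le C(1+\sup_{t\le T}|M_t|)$. By Doob's inequality and~\eqref{eq:global}, $\eP(\tau\le T)\le C/\rho^2$.

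For $u<\tau$, the Lipschitz property gives
\[
|b_\eps(Z_u)-b(Y_{\underline u})|+|s_\eps(Z_u)-s(Y_{\underline u})|\le o(1)+C|Z_u-Z_{\underline u}|+C|Z_{\underline u}-Y_{\underline u}|,
\]
where $o(1)$ is deterministic and vanishes with $\eps$ for fixed $\rho$. On the same event, $|Z_u-Z_{\underline u}|\le C_\rho/n+|M_u-M_{\underline u}|$, and this bound has second moment at most $C_\rho/n$. Set $e(t)=\E\sup_{u\le t\wedge\tau}|Z_u-Y_u|^2$, which is finite. From~\eqref{eq:Z}, Doob's inequality and $\langle W\rangle_t=tI$, we get
\[
e(t)\le o(1)+\frac{C_\rho}{n}+C\int_0^te(u)\,du.
\]
Gronwall's lemma and Markov's inequality now yield
\[
\limsup_{\eps\to0}\eP\Big(\sup_{t\le T}|Z_t-\Phi_n(W)_t|>\eta\Big)\le\frac{C}{\rho^2}+\frac{C_\rho}{n\eta^2}.
\]
As $\rho$ is arbitrary, the left-hand side vanishes as $n\to\infty$. The diffusion $Z^0$ with law $\bP^0_{r,x}$ driven by $B$ satisfies~\eqref{eq:Z} with $(x,b,s,B,0)$ in place of $(x_\eps,b_\eps,s_\eps,W,\delta)$. The same estimate therefore gives $\Phi_n(B)\Rightarrow Z^0$. By (F3), $Z\Rightarrow Z^0$.
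\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By (F2), it suffices to treat deterministic initial data $(x_\eps,\mu^\eps)\to(x,\mu)$. Under Assumption~\ref{ass:space}(b) we may take them with the prescribed marginal, since such measures form a closed set. By Lemma~\ref{lem:jump} applied to $\iL^\eps$, the flow $\xi^\eps=\nu^\eps_{\cdot/\eps^2}$ is self-consistent for $(\bP^\eps,\mu^\eps)$, and $(z,X^\eps_{\cdot/\eps^2})$ is the patch process with data $(\bP^\eps,\delta_{(z,x_\eps)},\xi^\eps)$.

\medskip\noindent\emph{Case (a).}
By Proposition~\ref{prop:isolated}, $\bP^\eps\to\bP^0$. By Proposition~\ref{prop:migr}(iii), $\xi^\eps$ converges uniformly to the self-consistent flow $\xi$ of $(\bP^0,\mu)$, which is continuous. By Proposition~\ref{prop:migr}(ii), $X^\eps_{\cdot/\eps^2}\Rightarrow X$, where $(z,X)$ is the patch process with data $(\bP^0,\delta_{(z,x)},\xi)$. Since $\xi$ is deterministic and continuous, the pair converges in $\D([0,T],\R^d\times\iM_1(\iX))$. By construction, $X$ solves~\eqref{eq:sde} with jump kernel~\eqref{eq:kernel}.

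Let $(R,\bar X)$ be the patch process with data $(\bP^0,\mu,\xi)$, so that $(R,\bar X_t)$ has law $\xi_t$. As $\test$ and $s\nabla_x\test$ are bounded, It\^o's formula shows that
\[
\test(R,\bar X_t)-\int_0^t(\iA\test+\iG_{\xi_u}\test)(R,\bar X_u)\,du
\]
is a martingale. Taking expectations and using Fubini's theorem gives~\eqref{eq:xi}. When $b\cdot\nabla_x\test$ is bounded, the right-hand side of~\eqref{eq:xi} is continuous in $t$, so the derivative exists at every time.

\medskip\noindent\emph{Case (b).}
We reduce to case (a) by refining the topology on locations. Let $(y_j)_{j\ge1}$ be dense in $\R^d$, and give $[0,1]$ the distance
\[
|r-r'|+\sum_{j\ge1}2^{-j}|s(r,y_j)-s(r',y_j)|.
\]
This metric is separable and has the usual Borel sets. It makes $s$ jointly continuous, by the uniform Lipschitz property, and hence $a$ and $b$ too. The proof of Proposition~\ref{prop:migr} holds for any separable metric space of locations, and the bounds~\eqref{eq:global} and~\eqref{eq:local} are uniform in $r$. So case (a) applies, provided that $\mu^\eps\to\mu$ for the finer topology.

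Let $\eta>0$. By Lusin's theorem, there is a compact set $S\subset[0,1]$, of mass at least $1-\eta$ for the common marginal, on which all the $s(\cdot,y_j)$ are continuous. The two topologies agree on $S\times\R^d$. If $A\subset\iX$ is closed for the finer one, then $A\cap(S\times\R^d)$ is closed for the usual one, whence $\limsup_\eps\mu^\eps(A)\le\mu(A)+\eta$. By the portmanteau theorem, $\mu^\eps\to\mu$ for the finer topology. The conclusions then hold for that topology, and a fortiori for the usual one.
\end{proof}

\end{document}
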